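\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Balancing Straight-Line Programs by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the balancing theorem of Ganardi, Je\.z and
Lohrey: a straight-line program of size $m$ for a string of length $n$
can be turned, in linear time, into one of size $\Oh(m)$ and depth
$\Oh(\log n)$. Once terminal symbols are allowed to carry weights,
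balancing a program with $m$ variables reduces to balancing a program
with at most $2m/3$ variables, and the theorem follows by induction.
The proof needs neither a decomposition into disjoint paths nor a
separate construction for the suffixes of a weighted string or the
prefixes of a weighted tree. The general balancing theorem for circuits
over algebras with a finite subsumption base follows from the same
weighted statement.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Grammar-based string compression}
A \emph{string straight-line program} (SSLP) is an acyclic context-free
grammar with one rule per variable. It describes a single string, whose
length may be exponential in the size of the grammar. Many algorithms on
strings compressed in this way walk down the derivation tree, so their
cost is governed by its depth. The standard example is reading the
symbol at a given position. It is therefore useful to reduce the depth
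of an SSLP without giving up compression.

\smallskip
\paragraph{Balancing string straight-line programs}
For a string of length $n$, Rytter~\cite{Ryt03} and Charikar et
al.~\cite{CLL05} achieved depth $\Oh(\log n)$ at the price of a
logarithmic factor in the size. Ganardi, Je\.z and Lohrey removed this
factor.

\begin{thm}[{\cite[Theorem~1.2]{GJL21}}]\label{thm-strings}
There is a linear-time algorithm that receives an SSLP $\calG$ for a
string of length $n$ and returns an SSLP for the same string of size
$\Oh(|\calG|)$ and depth $\Oh(\log n)$.
\end{thm}

We know of two earlier proofs. The original one~\cite{GJL21} counts, for
every variable, the paths from the root and the paths to the leaves, and
uses both numbers to split the grammar into disjoint paths (the
\emph{symmetric centroid decomposition}). A separate recursive
construction produces all suffixes of a weighted string in a
weight-balanced way. A third argument combines the resulting grammars.
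The second proof is due to Ganardi~\cite{Gan21}. It starts from the
\emph{heavy forest} of Bille et al.~\cite{BLR15}, in which paths may
merge, and builds grammars for all prefixes, first of a weighted string
and then of a weighted tree. It is longer, but its output has the
stronger property of being \emph{contracting}: a variable on a
right-hand side is at most half as long as the left-hand side. Later
extensions to other kinds of grammars build on the first
proof~\cite{NOU24} or on the second~\cite{CLG26,DK26}.

The purpose of this paper is a simpler proof of
Theorem~\ref{thm-strings}. It is one induction on the number of
variables, and it uses no earlier result. The model of computation is
that of~\cite{GJL21}: arithmetic on numbers of order $n$ takes constant
time. The algorithm is deterministic and only follows pointers, adds and
compares, so it also runs on a pointer machine. Throughout,
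$\Oh(\log n)$ means $\Oh(1+\log n)$.

\smallskip
\paragraph{Balancing circuits over algebras}
An SSLP is a circuit over a free monoid, and Theorem~\ref{thm-strings}
has a generalization to other algebras. We prove it as well; the
terminology is explained in Section~\ref{sec-algebras}.

\begin{thm}[{\cite[Theorem~1.4]{GJL21}}]\label{thm-algebras}
Fix a multi-sorted algebra $\A$ with finitely many operations and a
finite subsumption base. There is a linear-time algorithm that receives
a circuit $\calG$ over $\A$, whose unfolding has $n$ nodes, and returns
a circuit with the same value in $\A$ of size $\Oh(|\calG|)$ and depth
$\Oh(\log n)$.
\end{thm}

The balancing results of~\cite{GJL21} for semirings, forest
straight-line programs and top dags are applications of this theorem,
obtained by exhibiting subsumption bases. We do not revisit them.

\smallskip
\paragraph{Proof strategy}
We give weights to the terminals and ask for more: a terminal $a$ should
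lie at depth $\Oh(1+\log(\|X\|/\|a\|))$ below \emph{every} input
variable $X$, where $\|\cdot\|$ denotes weight. From $X$ we descend as
long as the rounded logarithm of the weight stays the same. We want to
replace this descent by one rule, so we need variables for the two words
that branch off to the left and to the right. It suffices to have them
at every third step. They then form a weighted SSLP with at most two
thirds as many variables as the input, and we balance it recursively.
Entering and leaving the recursive solution takes a constant number of
steps. These are paid for by a drop in the rounded logarithm of the
weight.

The ingredients have precedents. Grouping nodes by the rounded logarithm
of their size goes back to Cole and Vishkin~\cite{CV88} and is also used
in~\cite{GJL21}. Replacing a descent by a left word, a middle part and a
right word is done in~\cite{GJL21,Gan21}. Combining neighbours and
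recursing is the idea behind parallel prefix circuits~\cite{LF80}, and
keeping the rarest residue class of levels is a standard trick, see
e.g.~\cite{Bak94}. Closest to our argument is the suffix construction
of~\cite{GJL21}, which cuts a weighted \emph{string} where the rounded
logarithm changes, pairs up neighbours and recurses. Our contribution is
the observation that a step of this kind can be applied to a whole
grammar at once, and that it then reduces the balancing problem to
itself. Merging paths, which~\cite{GJL21} avoids by the symmetric
centroid decomposition and~\cite{Gan21} handles by the construction for
trees, need no special treatment.

\section{Part I: Balancing of string straight-line programs}
\label{sec-part-I}

Section~\ref{sec-heavy} fixes notation, Section~\ref{sec-induction}
contains the induction, and Section~\ref{sec-proof-strings} specializes
it to unit weights. Nothing else is needed for
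Theorem~\ref{thm-strings}.

\subsection{Weighted straight-line programs and heavy paths}
\label{sec-heavy}

An SSLP $\calG$ over a terminal alphabet $\Sigma$ has a finite set $\V$
of variables and one rule $X \to \rho(X)$ for each $X \in \V$, where
$\rho(X) \in (\V \cup \Sigma)^*$. A \emph{path} of length $k$ is a
sequence of symbols $\alpha_0 \to \cdots \to \alpha_k$ in which each
$\alpha_{i+1}$ occurs in $\rho(\alpha_i)$. Cycles are forbidden, so
every variable produces a unique string over $\Sigma$. The string of
$\calG$ is the one produced by a designated start variable. The
\emph{size} of $\calG$ is $|\calG| = \sum_{X \in \V} |\rho(X)|$. The
SSLPs that we construct have right-hand sides of bounded length, and
their \emph{depth} is the maximal length of a path. An SSLP is
\emph{binary} if every right-hand side has length one or two.

In a \emph{weighted} SSLP every terminal $a$ has a positive integer
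weight $\|a\|$. Weights extend to words by addition, and to variables by
$\|X\| = \|\rho(X)\|$. The \emph{rank} of a symbol $\alpha$ of positive
weight is
\[
  \rk(\alpha) = \lfloor \log_2 \|\alpha\| \rfloor .
\]

Let $\calG$ be weighted and binary. A \emph{heavy child} of $X$ is an
occurrence in $\rho(X)$ of a variable of rank $\rk(X)$. There is at most
one, because two would together weigh at least
$2^{\rk(X)+1} > \|X\|$. Following heavy children from $X$ as long as
possible gives the \emph{heavy path} of $X$. Let $d(X) \ge 0$ be its
length and $\hat X$ its last variable. Applying the $d(X)$ rules along
this path yields a derivation
\[
  X \Rightarrow^* u_X \, \hat X \, v_X
  \qquad\text{with } u_X, v_X \in (\V \cup \Sigma)^* .
\]

\begin{lem}\label{lem-light}
We have $\|u_X v_X\| < 2^{\rk(X)}$, and every variable in
$u_X \, \rho(\hat X) \, v_X$ has smaller rank than $X$.
\end{lem}

\begin{proof}
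With $k = \rk(X) = \rk(\hat X)$ we get
$\|u_X v_X\| = \|X\| - \|\hat X\| < 2^{k+1} - 2^k = 2^k$. This also
bounds the ranks in $u_X$ and $v_X$. The variables in $\rho(\hat X)$
have rank less than $k$ because $\hat X$ has no heavy child.
\end{proof}

The algorithm only tests ranks for equality, and no logarithms have to
be computed for this. We store every weight $w$ together with the power
$2^{\lfloor \log_2 w \rfloor}$. When two weights are added and $p$ is
the larger of their powers, the power of the sum is $p$ or $2p$, and one
comparison decides which.

\subsection{Reduction to a smaller straight-line program}
\label{sec-induction}

Start variables play no role in the following statement.

\begin{prop}\label{prop-main}
From a weighted binary SSLP $\calG$ with $m$ variables one can compute
in time $\Oh(m)$ an SSLP $\calH$ over the same alphabet such that:
\begin{itemize}
\item every variable of $\calG$ is a variable of $\calH$ and produces
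      the same string there,
\item $|\calH| \le 24m$, and all right-hand sides have length between
      $1$ and $7$,
\item every path in $\calH$ from a variable $X$ of $\calG$ to a terminal
      $a$ has length at most $1 + 3(\rk(X) - \rk(a))$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $m$, for all weighted alphabets at once. For $m=0$
there is nothing to do, so let $m \ge 1$.

\medskip\noindent\emph{Marking.}
Divide the variables with $d(X)>0$ into three classes according to
$d(X) \bmod 3$, and let $M$ be a smallest class. Then $|M| \le m/3$.
Call $X$ \emph{marked} if $X \in M$ or $d(X)=0$. If $d(X)>0$, let $X'$
be the first marked variable after $X$ on its heavy path; otherwise let
$X'=X$. Each step on a heavy path decreases $d$ by one, so $X'$ is
reached within three steps. These steps give a derivation
$X \Rightarrow^* \ell_X X' r_X$ with $|\ell_X r_X| \le 3$, and
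\begin{equation}\label{eq-words}
  u_X = \ell_X \, u_{X'}, \qquad v_X = v_{X'} \, r_X .
\end{equation}

\medskip\noindent\emph{The smaller instance.}
For each marked $X$ we introduce new terminals $[\ell_X]$, $[r_X]$ and
new variables $L_X$, $R_X$. They stand for the words $\ell_X$, $r_X$,
$u_X$, $v_X$, respectively. A symbol that would stand for the empty word
is not created, and it is dropped wherever it appears below. In
particular, nothing is created when $d(X)=0$. The new terminals get the
weights $\|\ell_X\|$ and $\|r_X\|$. Let $\calG'$ consist of the rules
\begin{equation}\label{eq-small}
  L_X \to [\ell_X] \, L_{X'}, \qquad R_X \to R_{X'} \, [r_X]
  \qquad (X \in M).
\end{equation}
These rules are acyclic since $d(X') < d(X)$, and by~\eqref{eq-words}
their right-hand sides are non-empty. So $\calG'$ is a weighted binary
SSLP with at most $2m/3$ variables. By~\eqref{eq-words} and induction on
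$d(X)$, erasing the brackets in the strings produced by $L_X$ and $R_X$
gives $u_X$ and $v_X$. In particular, $\|L_X\| = \|u_X\|$ and
$\|R_X\| = \|v_X\|$.

The induction hypothesis turns $\calG'$ into an SSLP $\calH'$. We obtain
$\calH$ from $\calH'$ by declaring its terminals to be variables and
adding the rules
\begin{align}
  [\ell_X] &\to \ell_X, \qquad [r_X] \to r_X
     && (X \in M), \label{eq-blocks}\\
  X &\to \ell_X \, L_{X'} \, \rho(\hat X) \, R_{X'} \, r_X
     && (X \in \V). \label{eq-jump}
\end{align}

\medskip\noindent\emph{Correctness.}
Apply~\eqref{eq-jump} to $X \in \V$ and expand all new symbols.
By~\eqref{eq-words} the result is $u_X \, \rho(\hat X) \, v_X$. This
word is also derivable from $X$ in $\calG$, and by Lemma~\ref{lem-light}
all its variables have smaller rank than $X$. Hence no cycle of $\calH$
meets $\V$. A cycle avoiding $\V$ would lie in $\calH'$, so $\calH$ is
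acyclic. By induction on the rank, $X$ produces the same string in
$\calH$ as in $\calG$.

\medskip\noindent\emph{Size and time.}
The rules of $\calH'$, the rules~\eqref{eq-blocks} and the
rules~\eqref{eq-jump} all have length between $1$ and $7$, and
\[
  |\calH| \;\le\; 24 \cdot \tfrac{2m}{3} + 3 \cdot \tfrac{m}{3} + 7m
  \;=\; 24m .
\]
Two bottom-up passes over $\calG$, one before and one after the choice
of $M$, compute $\|X\|$, $d(X)$, $\hat X$, $X'$, $\ell_X$, $r_X$ and
decide whether $u_X$ and $v_X$ are empty, in constant time per variable.
The words $u_X$ and $v_X$ are never written down. So the work outside
the recursive call is $\Oh(m)$, and the total is
$\Oh(m + \frac23 m + \frac49 m + \cdots) = \Oh(m)$.

\medskip\noindent\emph{Path lengths.}
Take a path in $\calH$ from a variable of $\calG$ to a terminal, and cut
it at every symbol from $\V$. Each piece leads from some $X \in \V$ to
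some $\alpha \in \V \cup \Sigma$, and $\rk(\alpha) \le \rk(X)$. We claim
that its length is at most $3(\rk(X) - \rk(\alpha))$, except that the
last piece may be longer by one. The required bound then follows by
summing over the pieces.

Suppose that the piece is a single edge. If it is the last piece, the
claim is clear. Otherwise $\alpha$ is a variable, and
$\rk(\alpha) < \rk(X)$ by Lemma~\ref{lem-light}.

Up to exchanging left and right, every longer piece has the form
\[
  X \to L_{X'} \xrightarrow{\;*\;} [\ell_Y] \to \alpha ,
\]
where the middle part is a path in $\calH'$ from a variable of $\calG'$
to a terminal. Since $\|L_{X'}\| \le \|u_X\|$, Lemma~\ref{lem-light}
gives $\rk(L_{X'}) \le \rk(X) - 1$. Since $\alpha$ occurs in $\ell_Y$,
we have $\rk([\ell_Y]) \ge \rk(\alpha)$. By the induction hypothesis the
piece has length at most
\[
  1 + \bigl(1 + 3(\rk(X) - 1 - \rk(\alpha))\bigr) + 1
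  \;=\; 3(\rk(X) - \rk(\alpha)). \qedhere
\]
\end{proof}

\begin{ex}
Let $z$ have weight $8$, let all other terminals have weight $1$, and
consider the rules
\[
\begin{array}{lllll}
X_0 \to zz, & X_1 \to aX_0, & X_2 \to X_1b, & X_3 \to cX_2, &
X_4 \to eX_3, \\
X_5 \to X_4f, & X_6 \to gX_5, & X_7 \to X_6h, & Y \to kX_4. &
\end{array}
\]
All variables have rank $4$, and the heavy paths of $X_7$ and $Y$ merge
in $X_4$. With $M = \{X_3,X_6\}$ the smaller instance is
\[
  L_{X_3} \to [ca], \quad L_{X_6} \to [ge]\,L_{X_3}, \quad
  R_{X_3} \to [b], \quad R_{X_6} \to R_{X_3}\,[f].
\]
Among the rules~\eqref{eq-jump} are $X_7 \to L_{X_6}\,zz\,R_{X_6}\,h$
and $Y \to ke\,L_{X_3}\,zz\,R_{X_3}$.
\end{ex}

\subsection{Proof of Theorem~\ref{thm-strings}}\label{sec-proof-strings}

We may assume $n \ge 1$. Delete the variables that produce the empty
word or are unreachable from the start variable, and split long
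right-hand sides. This takes linear time and gives a binary SSLP with at
most $|\calG|$ variables. Give every terminal weight $1$ and apply
Proposition~\ref{prop-main}; no weight in the recursion exceeds $n$.
Keep only the part reachable from the start variable. The result has
size at most $24|\calG|$, right-hand sides of length at most $7$, and
depth at most $1 + 3\log_2 n$. Passing to Chomsky normal form, if
desired, changes size and depth by constant factors. \qed

\subsection{Consequences of Proposition~\ref{prop-main}}

Two further known results come for free. First, with unit weights
\emph{every} input variable $X$ gets a derivation tree of depth
$\Oh(\log \|X\|)$. After storing all lengths, one can therefore read any
position of the string of $X$ in time $\Oh(\log \|X\|)$ by walking down,
as in~\cite{BLR15,Gan21}. Second, the suffix construction
of~\cite{GJL21} for a weighted string $a_1 \cdots a_m$ is, up to
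constants, the special case of the rules $S_i \to a_i S_{i+1}$ ($i<m$)
and $S_m \to a_m$.

\section{Part II: Balancing circuits over algebras}\label{sec-part-II}

As in~\cite{GJL21}, we prove Theorem~\ref{thm-algebras} in two steps:
from a circuit to a shallow tree straight-line program, and from there
back to a circuit. All balancing happens in the first step, which is one
application of Proposition~\ref{prop-main}.

\subsection{Algebras and their straight-line programs}\label{sec-algebras}

Let $\Gamma$ be a finite multi-sorted signature. All terms and
substitutions are assumed to respect sorts. A \emph{context} is a term
$s \ne x$ with exactly one occurrence of a distinguished variable $x$.
Its other variables are called \emph{parameters}, and $s[t]$ is the
result of substituting $t$ for $x$. Terms without variables and contexts
without parameters are \emph{ground}. In a $\Gamma$-algebra $\A$, a
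ground term denotes an element and a ground context denotes a unary
function.

A set $B$ of contexts is a \emph{subsumption base} of $\A$ if for every
context $s$ there are $b \in B$ and a substitution $\zeta$ as follows.
The substitution replaces the parameters of $b$ by terms over the
parameters of $s$. Whenever the parameters of $s$ are replaced by ground
terms, $s$ and $\zeta(b)$ denote the same function in $\A$.

A \emph{circuit} is an acyclic system of rules
$X \to f(X_1,\dots,X_k)$ with $f \in \Gamma$ and $k \ge 0$, one for each
of its variables, which we call \emph{gates}. Every gate $X$ unfolds to
a ground term $t_X$. The unfolding and the value of the circuit are
those of a designated output gate. In a \emph{tree straight-line
program} (TSLP) each variable produces a ground term or a ground
context, the output variable produces a term, and the rules have the
forms
\[
  X \to f(X_1,\dots,X_k), \quad
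  X \to f(X_1,\dots,X_{i-1},x,X_{i+1},\dots,X_k), \quad
  X \to Y[Z].
\]
Here the $X_j$ produce terms, $Y$ produces a context, and $Z$ may
produce either. Size, paths and depth are defined as for SSLPs.

The next lemma and its proof are from~\cite{GJL21}, see
also~\cite{GL17}. We include the argument to keep the paper
self-contained.

\begin{lem}\label{lem-back}
Fix a $\Gamma$-algebra $\A$ with a finite subsumption base $B$. A TSLP
$\T$ of depth $h$ can be turned in linear time into a circuit of size
$\Oh(|\T|)$ and depth $\Oh(h+1)$ with the same value in $\A$.
\end{lem}

\begin{proof}
Consider the contexts $f(y_1,\dots,y_{i-1},x,y_{i+1},\dots,y_k)$ for
$f \in \Gamma$, and the contexts $b[b']$ for $b,b' \in B$ with the
parameters of $b$ and $b'$ made disjoint. These are finitely many. For
each such context $s$ we fix in advance $b_s \in B$ and $\zeta_s$ as in
the definition of a subsumption base.

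We process $\T$ bottom-up. A variable that produces a term is
represented by a gate with the same value. A variable $X$ that produces
a context is represented by some $b_X \in B$ and one gate for each
parameter of $b_X$, such that $b_X$ with these parameter values denotes
the same function as $X$.

A rule $X \to f(X_1,\dots,X_k)$ is copied. For a rule $X \to Y[Z]$ in
which $Z$ produces a term, we add gates that evaluate $b_Y$ on the
parameter gates of $Y$ and the gate of $Z$. In the two remaining cases
$X$ produces a context. Its function is given by
$s = f(y_1,\dots,x,\dots,y_k)$ or by $s = b_Y[b_Z]$, and the parameters
of $s$ already have gates. We put $b_X = b_s$ and add gates that
evaluate $\zeta_s(y)$ for each parameter $y$ of $b_s$.

Each rule thus adds $\Oh(1)$ gates, which read only one another and the
gates representing the variables on its right-hand side. The bounds on
time, size and depth follow.
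\end{proof}

Theorem~\ref{thm-algebras} is immediate from Lemma~\ref{lem-back} and
the following result, which is the main technical theorem
of~\cite{GJL21}. Here the signature may be part of the input, and
arities need not be bounded.

\begin{thm}\label{thm-tslp}
From a circuit $\calG$ whose unfolding $t$ has $n$ nodes one can compute
in time $\Oh(|\calG|)$ a TSLP for $t$ of size $\Oh(|\calG|)$ and depth
$\Oh(\log n)$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm-tslp}}

We may assume that all gates are reachable from the output. Let $\|X\|$
be the number of nodes of $t_X$. We define a weighted binary SSLP whose
variables are the gates, with one terminal $c_X$ for each gate
$X \to f(X_1,\dots,X_k)$.
\begin{itemize}
\item If $k=0$, the string rule is $X \to c_X$. The letter $c_X$ stands
      for $f$ and has weight $1$.
\item If $k \ge 1$, choose $i$ with $\|X_i\|$ maximal. The string rule
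      is $X \to c_X X_i$. The letter $c_X$ stands for
      $f(X_1,\dots,X_{i-1},x,X_{i+1},\dots,X_k)$ and has weight
      $1 + \sum_{j \ne i} \|X_j\|$. We call the $X_j$ with $j \ne i$ the
      \emph{side arguments} of $X$.
\end{itemize}
In this SSLP a gate $X$ has weight $\|X\|$. It produces a string
$c_{Y_1} \cdots c_{Y_p}$ that spells out a root-to-leaf path of $t_X$,
so that $c_{Y_1}[c_{Y_2}[\cdots[c_{Y_p}]\cdots]]$ unfolds to $t_X$.

Apply Proposition~\ref{prop-main}, and let $\calH$ be the part of the
result that is reachable from the gates. Every variable of $\calH$
produces a non-empty factor of the string of some gate. Such a factor
describes a ground context or a ground term, and concatenating adjacent
factors corresponds to substitution. We may therefore read a right-hand
side $\alpha_1 \cdots \alpha_q$ of $\calH$ as
$\alpha_1[\alpha_2[\cdots[\alpha_q]\cdots]]$. We also turn each letter
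$c_X$ into a variable, whose right-hand side is the expression it stands
for. The resulting system $\T$ has size $\Oh(|\calG|)$ and is computed
in linear time.

Call a path in $\T$ a \emph{section} if it leads from a gate $X$ inside
$\calH$ to a letter $c_Y$, and then in one step to a side argument $Z$
of $Y$. In this situation $\|Z\| \le \|c_Y\|$. Moreover,
$2\|Z\| \le \|Y\| \le \|X\|$, by the choice of $i$ and because $t_Y$ is
a subterm of $t_X$. Hence $\rk(Z) < \rk(X)$, and by
Proposition~\ref{prop-main} the section has length at most
\[
  2 + 3(\rk(X) - \rk(Z)) \;\le\; 5(\rk(X) - \rk(Z)).
\]
Since $\calH$ is acyclic, a cycle of $\T$ would consist of sections.
Each of them lowers the rank, so $\T$ is acyclic. By induction on the
rank, every gate $X$ produces $t_X$ in $\T$. A maximal path from the
output consists of sections, followed by one path in $\calH$ from a gate
to a letter. Summing up, its length is at most $1 + 5\log_2 n$.

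Finally, we discard the variables that are unreachable from the output,
bypass the rules with $q=1$, and split the rules with $3 \le q \le 7$
into rules of the form $X \to Y[Z]$. This takes linear time, increases
size and depth by at most constant factors, and gives the required TSLP.
\qed

\section{Open problems}

The output of Proposition~\ref{prop-main} need not be contracting, since
a rule~\eqref{eq-blocks} need not reduce the weight. Does Ganardi's
theorem on contracting grammars~\cite{Gan21} have an equally short
proof?

Our algorithm inspects the whole grammar before it chooses the class
$M$. We do not know whether it has an equally simple online version,
which receives the rules one at a time and answers each with $\Oh(1)$
new rules.

\end{document}
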